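\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}

\title{An optimal corrector theory for linear transport in random media, uniformly in the mean free path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the linear Boltzmann equation in a random medium with correlation length $\alpha$ and mean free path $\eps$. The scattering kernel may be discontinuous and of arbitrary finite contrast, and no relation is imposed between $\alpha,\eps\in(0,1]$. We construct an effective collision operator that depends only on $\eta=\eps/\alpha$. The homogeneous transport equation that it defines approximates the solution in mean square with an error $\alpha+\sqrt{\alpha\eps}$, with a logarithmic correction in dimension two. The diffusion approximation adds an error $\eps$. Both rates are optimal, the logarithm included.

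We then show that the random corrector, tested against a smooth function, is of order $\alpha^{d/2}$ and asymptotically Gaussian, uniformly in $\eps$, and we identify its variance. As $\eta$ runs from $0$ to $\infty$, the effective coefficients pass continuously from those of elliptic stochastic homogenization to those of the atomic mix model.
\end{abstract}

\section{Setting of the problem}

Two approximations are commonly made for particles that scatter in a finely mixed material. The material is replaced by a homogeneous one because its correlation length $\alpha$ is small, and transport is replaced by diffusion because the mean free path $\eps$ is small. We determine the size of the two errors, and the law of the random corrector, when the material is a random mixture. The particle density solves
\begin{equation}\label{eq:tr}
v\cdot\nabla f+\eps f+\frac1\eps Q\Big(\frac x\alpha\Big)f=\eps S(x,v)\qquad\text{in }\R^d\times V,
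\end{equation}
where $d\ge2$, $0<\alpha,\eps\le1$, the source $S$ is deterministic, and
\[
Q(y)f(v)=\Sigma(y,v)f(v)-\int_V\sigma(y,v',v)f(v')\,d\nu(v')
\]
has a stationary random kernel $\sigma$. The ratio $\eta=\eps/\alpha$ is arbitrary.

For periodic media, the joint limit is treated in \cite{AB,GM} when $\eta=1$ and in \cite{Se,BPV} when $\eta\ll1$. Bal, Ben Abdallah and Puel \cite{BBP}, whose work is our starting point, found the leading error terms for smooth periodic kernels and $\eta\ll1$. Convergence theorems without periodicity, and without rates, appear in \cite{GP,BH}.

Transport in random mixtures has a large physical literature \cite{Po}. Its simplest model, called atomic mix, replaces $Q$ by $\E Q$. At fixed $\eps$, this model was justified by Dumas and Golse \cite{DG}, and Bal and Jing \cite{BJ} proved a Gaussian limit for the corrector in Poissonian media. For a lattice analogue of the case $\eta=1$, T\'oth \cite{To} proved a qualitative diffusion limit. For elliptic equations, which correspond formally to $\eps=0$, optimal rates and Gaussian fluctuations are known \cite{GO,AKM,GuM,DGO}. To our knowledge, neither was available for \eqref{eq:tr} in a random medium when both parameters are small, even for $\eta=1$.

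The difficulty is that a particle collides about $\eps^{-2}$ times, so the randomness is not a small perturbation, while elliptic regularity is unavailable below the scale $\eps$. We write \eqref{eq:tr} as a singular integral equation for the anisotropic part of $f$, with an operator that satisfies Calder\'on--Zygmund bounds uniformly in $\eps$. The long-range part of this operator has rank one in velocity, and a concentration inequality controls it. The scales between $\alpha$ and $\eps$ are handled along characteristics. The term $\sqrt{\alpha\eps}$ arises there.

Several ideas are borrowed from the elliptic theory. Combining concentration with Meyers' estimate goes back to Naddaf and Spencer \cite{NS} and Gloria and Otto \cite{GO}. The annealed form of that estimate and its use in a bound that closes on itself follow Josien and Otto \cite{JO}. The series \eqref{eq:series} is of the type used by Conlon, Naddaf, Sigal and Bourgain; see \cite{DLP}. For plane wave decompositions and mean-square resolvent estimates, see \cite{DS,DGJ}. The martingale decomposition in Section \ref{sec:clt} follows Biskup, Salvi and Wolff \cite{BSW}.

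Section \ref{sec:main} states the hypotheses and results. Deterministic estimates are proved in Section \ref{sec:apriori} and stochastic estimates in Section \ref{sec:sto}. The cell problem is solved in Section \ref{sec:aux}. Sections \ref{sec:err}--\ref{sec:sharp} prove the main statements. The Appendix lists the published results that we use.

\section{Main result}\label{sec:main}

We write $\av h=\int_Vh\,d\nu$, $h^\perp=\Pi^\perp h=h-\av h$ and $H=\{h\in L^2(V):\av h=0\}$. For a function of $v$, $|h|$ is the $L^2(V)$ norm unless $v$ is displayed. The norm of $L^2(\R^d\times V)$ is $\|\cdot\|$, and $(f,g)=\int\av{fg}\,dx$. A star refers to the transposed problem, in which $v\cdot\nabla$ changes sign and the two velocities in $\sigma$ are exchanged.

Our {\bf assumptions} are the following.
\begin{itemize}
\item[(H1)] $\nu$ is a probability measure on $V\subset\{v_0\le|v|\le1\}$, with $v_0>0$, and the no-drift condition $\av v=0$ holds. For some $\gamma\in(0,1]$, we have $\nu(|v\cdot e|\le s)\le C_0s^\gamma$ for all unit vectors $e$ and all $s>0$.
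\item[(H2)] $0<\lambda\le\sigma\le1$, and $\Sigma(y,v)=\int\sigma(y,v',v)\,d\nu(v')=\int\sigma(y,v,v')\,d\nu(v')$.
\item[(H3)] The law of $\sigma$ is invariant under translations of $\R^d$. Moreover, $\sigma$ is a jointly measurable function of $(y,v',v)$ and of i.i.d.\ variables $(\omega_z)_{z\in\Z^d}$. This function commutes with lattice shifts, and $\sigma(y,\cdot,\cdot)$ depends only on the $\omega_z$ with $|z-y|<r_0$. We take $r_0\ge\sqrt d$.
\item[(H4)] (Assumed only where stated.) $\nu$ is even, and $\sigma(-y,-v',-v)$ has the same law as $\sigma$.
\end{itemize}
The bound $\sigma\le1$ is a choice of units. Assumption (H3) covers local functions of a marked Poisson process or of white noise, such as binary mixtures with Poisson inclusions. The constant $C$, and the constants hidden in $\lesssim$, depend only on $d,v_0,C_0,\gamma,\lambda,r_0$ and on displayed exponents.

For $h\in H$ and $\tau>0$, let $X_\tau$ be the stationary, square integrable solution of the cell problem
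\begin{equation}\label{eq:cell}
\tau(X_\tau-h)+\eta\,v\cdot\nabla_yX_\tau+QX_\tau=\E[QX_\tau],\qquad \E X_\tau=h .
\end{equation}
We show in Section \ref{sec:aux} that the definitions
\begin{equation}\label{eq:eff}
j_\eta[h]=\lim_{\tau\to0}X_\tau^\perp,\qquad Q_\eta h=\E\big[Qj_\eta[h]\big],\qquad {\bf D}_\eta=\av{v\otimes Q_\eta^{-1}v}
\end{equation}
make sense, and that $Q_\eta$ is bounded and coercive on $H$ uniformly in $\eta$. Set $Q_\eta1=0$. Let $f_\eta$ solve \eqref{eq:tr} with $Q_\eta$ in place of $Q(x/\alpha)$, and let
\[
n_\eta-\nabla\cdot{\bf D}_\eta\nabla n_\eta=\av S .
\]
Define $\delta>0$ by
\[
\delta^2=\alpha\eps+\alpha^2\quad(d\ge3),\qquad \delta^2=\alpha\eps+\alpha^2\log(2/\alpha)\quad(d=2).
\]

\begin{theorem}\label{th:err}
Assume (H1)--(H3). For all $\alpha,\eps\in(0,1]$ and $S\in L^2(\R^d\times V)$,
\begin{gather}
\big(\E\|f-f_\eta\|^2\big)^{1/2}\le C\delta\|S\|,\qquad \|f_\eta-n_\eta\|\le C\eps\|S\|,\label{eq:m1}\\
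\Big(\E\int\big|f^\perp(x)-j_\eta[f_\eta^\perp(x)](x/\alpha)\big|^2dx\Big)^{1/2}\le C\eps\delta\|S\|.\label{eq:m2}
\end{gather}
If (H4) also holds, then
\begin{equation}\label{eq:m3}
\|\E f-f_\eta\|\le C\delta^2\|S\|,
\end{equation}
and $\|\av{f_\eta}-n_\eta\|\le C\eps^2\|S\|$ when $S$ is independent of $v$.
\end{theorem}

We now describe the fluctuations. A superscript $(z)$ means that $\omega_z$ has been replaced by an independent copy. Order $\Z^d$ lexicographically, and let
\[
\PP_z=\E[\,\cdot\mid\omega_{z'},\,z'\le z]-\E[\,\cdot\mid\omega_{z'},\,z'<z].
\]
For real $h,h^*\in H$, set
\begin{equation}\label{eq:Xi}
\Xi_z(h,h^*)=\PP_z\int\big\langle (Q^{(z)}-Q)j_\eta[h]\;j^*_\eta[h^*]^{(z)}\big\rangle\,dy,\qquad
\Gamma_\eta(h,h^*)=\E\,\Xi_0(h,h^*)^2 .
\end{equation}
The integrand vanishes outside $|y-z|<r_0$.

\begin{theorem}\label{th:clt}
Assume (H1)--(H3). Let $S,\Phi$ be real functions in the unit ball of $H^s(\R^d;L^2(V))$, with $s>d/2$. Let $f^*_\eta$ solve the transposed homogenized equation with $\Phi$ in place of $S$, and set
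\[
\mathcal V=\int_{\R^d}\Gamma_\eta\big(\eps^{-1}f_\eta^\perp(x),\,\eps^{-1}f_\eta^{*\perp}(x)\big)\,dx,\qquad Y=\alpha^{-d/2}(f-\E f,\Phi).
\]
Then, for all $\alpha,\eps\in(0,1]$, we have $\mathcal V\le C$ and
\[
|\Var Y-\mathcal V|+d_W\big(Y,\mathcal N(0,\mathcal V)\big)\le C\alpha^{1/128},
\]
where $d_W$ is the $1$-Wasserstein distance.
\end{theorem}

The last statement identifies the extreme regimes and shows that the scalings are sharp.

\begin{proposition}\label{pr:sharp}
(i) Under (H1)--(H3), $Q_\eta h$, ${\bf D}_\eta$ and $\Gamma_\eta(h,h^*)$ extend continuously to $\eta\in[0,\infty]$. The matrix ${\bf D}_0$ is the homogenized matrix of the elliptic coefficient $\av{v\otimes Q(y)^{-1}v}$. At the other end, with $q(y)=\av{h^*Q(y)h}$,
\[
\|Q_\eta-\E Q\|\le\frac C\eta,\qquad \Gamma_\infty(h,h^*)=\int\Cov(q(0),q(y))\,dy .
\]
(ii) Assume (H1). Let $\sigma=1-\theta g(y)$, where $0\le g\le1$ satisfies (H3) and $c_0=\int\Cov(g(0),g(y))\,dy>0$. If $\theta>0$ is small enough, there are $c>0$ and a Schwartz function $S=\Phi$ of $x$ such that, for all $\alpha,\eps\le c$,
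\[
\E\|f-\E f\|^2\ge c\delta^2,\qquad \|f^\perp\|\ge c\eps,\qquad \mathcal V\ge c .
\]
\end{proposition}

\begin{remark}
By part (ii), no deterministic model can improve on the error $\delta$ in general, and no function of $x$ alone can improve on the error $\eps$. By part (i) and Lemma \ref{le:en}, using the atomic mix operator $\E Q$ in place of $Q_\eta$ costs a further $O(\alpha/\eps)$.
\end{remark}

\begin{remark}
Let $d=2$ or $3$, assume (H4), and let $S,\Phi$ be independent of $v$. The two theorems give
\[
(f-n_\eta,\Phi)=\alpha^{d/2}Y+O(\eps^2+\delta^2).
\]
When $\eps\ll\alpha^{d/4}\ll1$ and $\mathcal V$ stays positive, the leading corrector to the diffusion-homogenization limit is therefore Gaussian. This range contains $\eps\lesssim\alpha$.
\end{remark}

\begin{remark}
Suppose that $Q(y)$ and $Q^*(y)$ have deterministic equilibria $\psi(v)$ and $\psi^*(v)$, bounded above and below. Dividing $f$ by $\psi$ and replacing $\nu$ by $\psi\psi^*\nu$ gives the balance condition in (H2). We do not treat equilibria that depend on $y$, which \cite{BBP} allows in the periodic case. We do not claim that \eqref{eq:m3} or the exponent $1/128$ is sharp.
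\end{remark}

\section{A priori estimates}\label{sec:apriori}

Set $Ju=u^\perp/\eps$, and let $B=1-Q(x/\alpha)$ on $H$. Then \eqref{eq:tr} reads $Lf=S$, with
\[
L=L_0-\eps^{-1}BJ,\qquad L_0=1+\eps^{-1}v\cdot\nabla+\eps^{-2}\Pi^\perp .
\]
On $H$, we have $Bh=(1-\Sigma)h+\int(\sigma-\lambda)h\,d\nu$. This operator is positive, and its row and column sums are $1-\lambda$. By Schur's test,
\begin{equation}\label{eq:P}
Q1=Q^*1=0,\qquad\|B\|_{H\to H}\le1-\lambda,\qquad\Re\Sigma\ge\lambda,\qquad|\sigma|\le2 .
\end{equation}
Sections \ref{sec:apriori} and \ref{sec:sto} use (H2) only through \eqref{eq:P}, and so they also apply to complex kernels. All estimates hold for the transposed problem as well.

We compute the symbol of $L_0^{-1}$. Let $D=-i\nabla$ and
\[
\zeta=\eps\xi,\qquad r=\min(|\zeta|,1),\qquad t=\frac1{1+\eps^2+iv\cdot\zeta},\qquad a=1-\av t .
\]
Then
\begin{equation}\label{eq:L0}
L_0(\xi)^{-1}G=\eps^2\Big(tG+\frac{t\av{tG}}a\Big),\qquad\av{L_0(\xi)^{-1}G}=\eps^2\frac{\av{tG}}a,
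\end{equation}
and $t(D)$ is an average along rays:
\begin{equation}\label{eq:ray}
t(D)G(x,v)=\int_0^\infty e^{-(1+\eps^2)s}G(x-\eps sv,v)\,ds .
\end{equation}
All $\zeta$-derivatives of $t$ are bounded uniformly in $v$. By (H1), $\av{(v\cdot\zeta)^2}\gtrsim|\zeta|^2$, and a direct computation gives $\Re a\ge\av{\eps^2+(v\cdot\zeta)^2}/(4+|\zeta|^2)$. Together with $\av v=0$ and Taylor's formula, this yields
\begin{equation}\label{eq:a}
\sup_v|t^\perp(v)|+|\nabla_\zeta a|\lesssim r,\qquad|a|\asymp\eps^2+r^2 .
\end{equation}
The operator $K=\eps^{-1}JL_0^{-1}$, acting on $H$-valued functions, therefore has a symbol with
\begin{equation}\label{eq:K}
K(\xi)h=\Pi^\perp(th)+\frac{t^\perp\av{t^\perp h}}a,\qquad\|\partial_\zeta^\beta K\|\lesssim(\eps+r)^{-|\beta|}.
\end{equation}
Pairing $L_0u=h/\eps$ with $\bar u$ shows that $\|K(\xi)\|\le1$. The equation $Lu=S$ implies
\begin{equation}\label{eq:LS}
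Ju=JL_0^{-1}S+KB\,Ju .
\end{equation}

We work both in $L^2(\R^d\times V)$ and with \emph{$k$-stationary} fields. These are the fields $e^{ik\cdot x}U(\sigma(x/\alpha+\cdot))$ with $U\in L^2(\Omega\times V)$, and for them $\|\cdot\|$ denotes $(\E|U|^2)^{1/2}$. Translations act unitarily in both settings. Hence $v\cdot\nabla$ is skew-adjoint, and a Fourier multiplier has norm at most the supremum of its symbol. Define
\[
b(\xi)=\eps+(1+|\xi|^2)^{-1/2}\asymp\frac\eps{\eps+r}
\]
and the dual norms
\[
\|u\|_+=\|b(D)^{-1}\av u\|+\|Ju\|,\qquad\|S\|_-=\|b(D)\av S\|+\eps\|S^\perp\| .
\]
Note that $\|u\|\lesssim\|u\|_+$.

\begin{lemma}\label{le:en}
In both settings, $L$ is invertible and $\|L^{-1}S\|_+\lesssim\|S\|_-$. This remains true if $Q$ is replaced by a constant operator that vanishes on constants and is bounded and coercive from $H$ to $H$. Moreover, there is $\kappa\gtrsim1$ such that, for $w=e^{-\kappa|x-x_0|}$, the equation $Lu=S$ with $wS\in L^2$ has a unique solution with $wu\in L^2$, and
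\begin{equation}\label{eq:w}
\|wu\|+\|wJu\|\lesssim\|w\av S\|+\eps\|wS^\perp\| .
\end{equation}
\end{lemma}

\begin{proof}
The operator $L$ is a bounded perturbation of a skew-adjoint operator, and $\Re(Lu,\bar u)\ge\|u\|^2+\lambda\|Ju\|^2$. It is thus invertible. For $L_0$, the estimate follows from \eqref{eq:L0} and \eqref{eq:a}. Let $u=L^{-1}S$ and $u_0=L_0^{-1}S$. Pairing $L(u-u_0)=\eps^{-1}BJu_0$ with $\overline{u-u_0}$ gives $\|Ju\|\lesssim\|Ju_0\|$. We conclude from $u=L_0^{-1}(S+\eps^{-1}BJu)$.

For \eqref{eq:w}, pair the equation with $w^2\bar u$. The new term is $\eps^{-1}\int w\nabla w\cdot\av{vu\bar u}$. Since $\av v=0$, we have $|\av{vu\bar u}|\le3\eps|u||Ju|$, and this term is absorbed for small $\kappa$. Existence follows by truncating $S$.
\end{proof}

By uniqueness, the realizations of a $k$-stationary solution are the solutions given by \eqref{eq:w}.

Let $\ell=\max(\alpha,\eps)$. For $m\in\Z^d$, set
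\[
C_m=\ell(m+[0,1)^d),\qquad|G|_m^2=\ell^{-d}\int_{C_m}|G|^2dx .
\]
Fix an even $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. For $R\ge1$, define
\[
\chi_R=\chi(R\ell D),\qquad K_R=(1-\chi_R)K+\chi_R\Pi^\perp t(D).
\]
Thus $K_R$ is $K$ with the low frequencies of its rank-one part removed. Its symbol is a convex combination of contractions. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{lemma}\label{le:mey}
There is $p_0>2$, independent of $\alpha$, $\eps$ and $R$, with the following properties.

(a) For $2\le p\le p_0$ and every $H$-valued random field $G$,
\[
\sum_m\big\|\,|(1-KB)^{-1}G|_m\big\|_p^2\lesssim\sum_m\big\|\,|G|_m\big\|_p^2 .
\]

(b) If $W=K_RBW+G$ and $\sup_m|W|_m<\infty$, then $|W|_0^{p_0}\lesssim\sum_m(1+|m|/R)^{-d-1}|G|_m^{p_0}$.
\end{lemma}

\begin{proof}
Take $\ell$ as the unit of length. By \eqref{eq:K} and $\eps\le\ell$, the derivatives of order $\beta$ of the symbols of $K$ and $K_R$ are $O(1+|\xi|^{-|\beta|})$. Those of $K_R$ are also $O(R^{|\beta|})$. Regard both operators as convolutions on $\Z^d$. Their kernels $\mathsf k(m)$ are the blocks from $C_0$ to $C_m$, acting on $\mathcal X=L^2(C_0;H)$.

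A multiplier whose symbol has bounded derivatives of all orders has blocks $O((1+|m|)^{-N})$ for every $N$, because its iterated commutators with the coordinates are bounded. This applies to the frequencies $|\xi|\gtrsim1$. For $|\xi|\lesssim1$, a dyadic piece at frequency $2^{-l}$ has a kernel $O(2^{-ld}(1+2^{-l}|x|)^{-N})$, and its gradient gains a factor $2^{-l}$. Summing, we obtain for $|e|=1$
\begin{equation}\label{eq:CZ}
\|\mathsf k(m)\|\lesssim(1+|m|)^{-d},\qquad\|\mathsf k(m+e)-\mathsf k(m)\|\lesssim(1+|m|)^{-d-1}.
\end{equation}
For $K_R$ the decomposition stops at frequency $1/R$, which gives an additional factor $(1+|m|/R)^{-N}$.

By Proposition \ref{pr:BCP}, both operators are uniformly bounded on $\ell^4(\Z^d;\mathcal X)$. By Fubini's theorem they are bounded on $\ell^4(L^4(\Omega;\mathcal X))$, and by Proposition \ref{pr:BCP} again on $\ell^2(L^4(\Omega;\mathcal X))$. Their norms are at most $1$ when all exponents equal $2$. By complex interpolation, for $p$ close to $2$ their norms on $\ell^p(\mathcal X)$ and on $\ell^2(L^p(\Omega;\mathcal X))$ are at most $(1-\lambda)^{-1/2}$. A Neumann series proves (a).

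For (b), let $w_m=(1+|m|/(AR))^{-d-1}$ with $A\ge1$. The norm of $wK_Rw^{-1}-K_R$ on $\ell^{p_0}(\mathcal X)$ is at most
\[
C\sum_m\|\mathsf k(m)\|\frac{|m|}{AR}\Big(1+\frac{|m|}R\Big)^d\lesssim\frac1A .
\]
For a fixed large $A$, the operator $wK_RBw^{-1}$ is a strict contraction. Hence $\|wW\|_{\ell^{p_0}}\lesssim\|wG\|_{\ell^{p_0}}$, which implies (b).
\end{proof}

At fixed $\alpha$ and $\eps$, the bounded multipliers used in the next section have symbols with bounded derivatives, and hence summable blocks. They therefore act on every field with $\sup_m|G|_m<\infty$, and \eqref{eq:L0} and \eqref{eq:LS} hold for such fields.

\section{Stochastic estimates}\label{sec:sto}

In this section $u$ solves $Lu=S$ for a deterministic source, which is either in $L^2$ or a plane wave. We write $\rho=\av u$ and $W=Ju$. The variable $\omega_z$ affects $Q(x/\alpha)$ only in the ball $N_z=\{|x-\alpha z|<r_0\alpha\}$. Set
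\[
M_m^2=\sup_{x\in C_m}\alpha^{-d}\int_{|x'-x|<2r_0\alpha}|W|^2dx' .
\]

\subsection{Linear functionals}

\begin{lemma}\label{le:sens}
Let $\Phi\in L^2(\R^d\times V)$ be deterministic, and rapidly decreasing if $S$ is a plane wave. If $0<1/q\le1/2-1/p_0$, then
\[
\|(u-\E u,\Phi)\|_q\lesssim\alpha^{d/2}\sup_m\|M_m\|_q\,\|\Phi\|_- .
\]
\end{lemma}

\begin{proof}
Let $W^*=J(L^*)^{-1}\Phi$. From $L^{(z)}(u-u^{(z)})=\eps^{-1}(Q^{(z)}-Q)W$ we get
\begin{equation}\label{eq:diff}
(u-u^{(z)},\Phi)=\big((Q^{(z)}-Q)W,\,W^{*(z)}\big).
\end{equation}
The same equation for the transposed problem and Lemma \ref{le:en} give $\|W^*-W^{*(z)}\|\lesssim\|W^*\|_{L^2(N_z)}$. Hence
\[
\sum_z|(u-u^{(z)},\Phi)|^2\lesssim\sum_z\|W\|^2_{L^2(N_z)}\|W^*\|^2_{L^2(N_z)}\lesssim\alpha^d\ell^d\sum_mM_m^2|W^*|_m^2 .
\]
We bound the $L^{q/2}(\Omega)$ norm of the right side by duality. Let $1/p+1/q=1/2$, and let $Z\ge0$ be a random variable with $\|Z\|_p=1$. By \eqref{eq:LS}, $ZW^*=(1-K^*B^*)^{-1}ZJ(L_0^*)^{-1}\Phi$. H\"older's inequality and Lemma \ref{le:mey}(a) yield
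\[
\ell^d\,\E\sum_mM_m^2|ZW^*|_m^2\lesssim\sup_m\|M_m\|_q^2\,\|J(L_0^*)^{-1}\Phi\|^2\lesssim\sup_m\|M_m\|_q^2\,\|\Phi\|_-^2 .
\]
Proposition \ref{pr:ES} concludes the proof.
\end{proof}

\subsection{Moment bounds}

For the rest of this section, the source is $e^{ik\cdot x}S(v)$, with
\begin{equation}\label{eq:norm}
b(k)|\av S|+\eps|S^\perp|\le1 .
\end{equation}
Then $u$ is $k$-stationary, $\|u\|_+\lesssim1$ and $\eps|S|\le1$.

\begin{proposition}\label{pr:mom}
Under \eqref{eq:norm}, $\sup_m\|M_m\|_q\lesssim1$ for every $q<\infty$.
\end{proposition}

\begin{proof}
We may take $q$ large.

{\bf Step 1: the scale $\ell$.} By stationarity, $A=\|\,|W|_m\|_q$ is independent of $m$. By \eqref{eq:w}, $\sup_m|W|_m$ has a deterministic bound, so $A<\infty$. We have two representations:
\[
W=KBW+JL_0^{-1}(e^{ik\cdot x}S),\qquad u=t(D)\big(\rho+\eps BW+\eps^2e^{ik\cdot x}S\big).
\]
Apply $1-\chi_R$ to the first and $\chi_RJ$ to the second, and add. Since $t^\perp=-i\eps(1+\eps^2)^{-1}\Pi^\perp(t\,v\cdot\xi)$, we find $W=K_RBW+G$, where
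\[
G=-(1+\eps^2)^{-1}\Pi^\perp t(D)\,v\cdot\nabla\chi_R\rho+e^{ik\cdot x}h_0
\]
and $h_0$ is deterministic with $|h_0|\lesssim1$.

On the support of the symbol of $\chi_R$ we have $|\xi|b(\xi)\lesssim1$. This has two consequences. First, $\|\nabla\chi_R\rho\|\lesssim\|u\|_+\lesssim1$, which bounds the mean of $\nabla\chi_R\rho(x)$. Second, each component of $\nabla\chi_R\rho(x)$ has the form $(u,\Phi)$ with $\|\Phi\|_-\lesssim(R\ell)^{-d/2}$. Since $\alpha^{d/2}\|M_m\|_q\lesssim\ell^{d/2}A$, Lemma \ref{le:sens} gives
\begin{equation}\label{eq:grad}
\|\nabla\chi_R\rho(x)\|_q\lesssim1+R^{-d/2}A .
\end{equation}
By \eqref{eq:ray} and Minkowski's inequality, $\|\,|G|_m\|_q$ satisfies the same bound. Lemma \ref{le:mey}(b) now shows that
\[
A\lesssim R^{d/p_0}\big(1+R^{-d/2}A\big).
\]
As $p_0>2$, a fixed large $R$ gives $A\lesssim1$. This proves the proposition when $\ell=\alpha$.

{\bf Step 2: the scales below $\eps$.} Suppose that $\alpha<\eps=\ell$. Let $\rho_1=\chi_1\rho$ and $U=(u-\rho_1)/\eps$. By \eqref{eq:L0},
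\[
U=W+(1-\chi_1)a(D)^{-1}\big\langle t(D)(BW+\eps e^{ik\cdot x}S)\big\rangle .
\]
The multiplier here has bounded $\zeta$-derivatives, and hence summable blocks. So $\|\,|U|_m\|_q\lesssim1$. The proof of \eqref{eq:grad}, with $R=1$, also bounds the moments of $(\eps\nabla)^\beta\nabla\rho_1$ and of $(\eps\nabla)^\beta\eps\rho_1$. By Sobolev embedding,
\[
Z_m=\sup_{C_m}\big(\eps|\rho_1|+|\nabla\rho_1|\big)
\]
satisfies $\|Z_m\|_q\lesssim1$. Let $Z$ be the function equal to $Z_m$ on $C_m$.

The function $U$ solves
\[
(\eps^2+\eps v\cdot\nabla+Q)U=\eps e^{ik\cdot x}S-\eps\rho_1-v\cdot\nabla\rho_1 .
\]
Let $\mathcal TG(x,v)=\int_0^\infty e^{-\lambda s}G(x-\eps sv,v)\,ds$ and $I(x)=\int|U(x,v)|\,d\nu$. Integration along characteristics gives
\begin{equation}\label{eq:char}
|U(x,v)|\lesssim\eps|S(v)|+\mathcal T(I+Z)(x,v).
\end{equation}
Averaging in $v$, we get $I\lesssim1+\mu*(I+Z)$. Here $\mu$ is a finite positive measure with exponential tails on the scale $\eps$, and $\hat\mu=\av{(\lambda+iv\cdot\zeta)^{-1}}$.

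Splitting $V$ according to whether $|v\cdot\zeta|\le|\zeta|^{1/2}$ shows that $|\hat\mu|\lesssim(1+|\zeta|)^{-\gamma/2}$. For a fixed $N>2d/\gamma$, the measure $\mu^{*N}$ thus has a density $\eps^{-d}F(x/\eps)$ with $F$ bounded. Since $F$ also has an exponential moment, its $L^2$ norm on unit cubes decays exponentially. We iterate the inequality for $I$ a total of $N$ times, bound $\mu^{*N}*I$ by the Cauchy--Schwarz inequality on each cube, and return to \eqref{eq:char}. For almost every $(x,v)\in C_m\times V$, this gives
\[
|U(x,v)|\lesssim\eps|S(v)|+\sum_{m'}e^{-c|m-m'|}\big(1+|U|_{m'}+Z_{m'}\big).
\]
Since $W=U^\perp$, the bound on $M_m$ follows.
\end{proof}

\subsection{Size of the fluctuations}

\begin{proposition}\label{pr:fl}
Under \eqref{eq:norm}, for every $k'\in\R^d$,
\begin{gather}
\|W-\E W\|\lesssim(\alpha/\ell)^{1/2},\qquad\big\|\E[QW]-\E Q\,\E W\big\|\lesssim\alpha/\ell,\label{eq:f1}\\
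\|u-\E u\|+\big\|b(D)\,e^{ik'\cdot x}\av{v(W-\E W)}\big\|\lesssim\delta .\label{eq:f2}
\end{gather}
\end{proposition}

\begin{proof}
Let $G$ be $k$-stationary. Apply the Efron--Stein inequality to $G(x)$, average over $x\in[0,\alpha)^d$, and use lattice shifts. This gives
\begin{equation}\label{eq:ES}
\|G-\E G\|^2\le\alpha^{-d}\,\E\int_{\R^d}|G-G^{(0)}|^2dx .
\end{equation}
The field $P=(Q^{(0)}-Q)W^{(0)}$ is supported in $N_0$, and $\E\int|P|^2dx\lesssim\alpha^d$. We have $u-u^{(0)}=L^{-1}(P/\eps)$, so that
\[
W-W^{(0)}=(1-KB)^{-1}KP,\qquad\rho-\rho^{(0)}=\eps\,a(D)^{-1}\big\langle t(D)(P+B(W-W^{(0)}))\big\rangle .
\]

We can write $K=\Pi^\perp(t+t\Lambda t)$ with a uniformly bounded symbol $\Lambda$. For $|\zeta|\ge1$ take $\Lambda=\av\cdot/a$, and for $|\zeta|\le1$ use \eqref{eq:K} and the boundedness of $1/t$. It follows that
\[
(1-KB)^{-1}K=K+KB(1-KB)^{-1}K=\Pi^\perp\big(t(D)+t(D)\Lambda't(D)\big)
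\]
for an operator $\Lambda'$ with $\|\Lambda'\|\lesssim1$. On each line of direction $v$, $t(D)$ is a convolution whose kernel is $O(\eps^{-1/2})$ in $L^2$ and $O(\eps^{-1})$ in $L^\infty$. The line meets $N_0$ in a segment of length $O(\alpha)$. Since also $\|t(D)\|\le1$, Young's inequality gives
\[
\|t(D)1_{N_0}\|+\|1_{N_0}t(D)\|\lesssim(\alpha/\ell)^{1/2},\qquad\|1_{N_0}t(D)1_{N_0}\|\lesssim\alpha/\ell .
\]
Therefore
\begin{equation}\label{eq:resp}
\|W-W^{(0)}\|_{L^2(\R^d)}\lesssim(\alpha/\ell)^{1/2}\|P\|_{L^2},\qquad\|W-W^{(0)}\|_{L^2(N_0)}\lesssim(\alpha/\ell)\|P\|_{L^2}.
\end{equation}
With \eqref{eq:ES}, this proves the first part of \eqref{eq:f1}.

For the second part, let $\widetilde W(x)$ be the average of $W(x)$ over those $\omega_z$ for which $x\in N_z$. It is independent of $Q(x/\alpha)$, so $\E[(Q-\E Q)\widetilde W]=0$. Moreover,
\[
\E|W-\widetilde W|^2(x)\le\sum_{z:\,x\in N_z}\E|W-W^{(z)}|^2(x).
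\]
Average over $x$ as in \eqref{eq:ES}, and use the second bound in \eqref{eq:resp}.

We turn to \eqref{eq:f2}. Note that $\ell(\alpha/\ell)^{1/2}\lesssim\delta$, and that $b\lesssim\ell$ where $|\xi|\ge1/\ell$. Hence \eqref{eq:f1} controls $(u-\E u)^\perp=\eps(W-\E W)$, as well as the image of the second field in \eqref{eq:f2} under $1-\chi_1$. Next,
\[
\|(1-\chi_1)(\rho-\rho^{(0)})\|_{L^2}\lesssim(\alpha\ell)^{1/2}\|P\|_{L^2}.
\]
If $\ell=\alpha$, this follows from Lemma \ref{le:en}. If $\ell=\eps$, it follows from the formula for $\rho-\rho^{(0)}$, since $|a|\gtrsim1$ at these frequencies. By \eqref{eq:ES}, $\|(1-\chi_1)(\rho-\E\rho)\|\lesssim\delta$.

It remains to bound $\chi_1(\rho-\E\rho)$ and $\chi_1b(D)e^{ik'\cdot x}\av{v(W-\E W)}$. At $x=0$, their components have the form $(u-\E u,\Phi)$. In the first case $\Phi$ is a function of $x$, and in the second it is $v_i/\eps$ times a function of $x$. In both cases
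\[
\alpha^d\|\Phi\|_-^2\lesssim\alpha^d\int_{|\xi|\lesssim1/\ell}b^2\,d\xi\lesssim
\begin{cases}\alpha^d\ell^{2-d},&d\ge3,\\ \alpha^2\log(2/\ell),&d=2.\end{cases}
\]
This is $O(\delta^2)$. Lemma \ref{le:sens} and Proposition \ref{pr:mom} conclude the proof.
\end{proof}

\section{The auxiliary functions}\label{sec:aux}

Write $\E^\perp=1-\E$. For $h\in H$, define
\begin{equation}\label{eq:series}
\tilde j[h]=\sum_{l\ge0}(K\E^\perp B)^lh,\qquad\phi[h]=\eps^{-1}L_0^{-1}\E^\perp B\tilde j[h],\qquad\tilde Qh=\E\big[Q\tilde j[h]\big].
\end{equation}
The series converges geometrically, by \eqref{eq:P}. One checks that $\E\phi=0$, $J(\eps h+\phi)=\tilde j$ and
\begin{equation}\label{eq:cor}
L(\eps h+\phi[h])=\eps h+\eps^{-1}\tilde Qh .
\end{equation}
In the variable $y=x/\alpha$, this says that $h+\phi/\eps$ solves \eqref{eq:cell} with $\tau=\eps^2$. The solution of \eqref{eq:cell} is unique, by the energy identity. The source in \eqref{eq:cor} satisfies \eqref{eq:norm} with $k=0$, up to a factor $C|h|$. So Section \ref{sec:sto} applies to $\eps h+\phi$, and in particular $\|\phi[h]\|\lesssim\delta|h|$.

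\begin{proposition}\label{pr:cell}
The limit $j_\eta[h]$ in \eqref{eq:eff} exists in $L^2(\Omega\times V)$, and
\begin{equation}\label{eq:mass}
\|\tilde j[h]-j_\eta[h]\|\lesssim\delta|h|,\qquad\|\tilde Q-Q_\eta\|\lesssim\delta^2 .
\end{equation}
Let $(j,\mathsf Q)$ be either $(\tilde j,\tilde Q)$ or $(j_\eta,Q_\eta)$. Then $\Re\av{\bar h\,\mathsf Qh}\ge\lambda|h|^2$, the transposed problem yields the transpose of $\mathsf Q$, and for all $q<\infty$
\begin{equation}\label{eq:j}
\big\|\,\|j[h]\|_{L^2(|y|<r_0)}\big\|_q\lesssim|h|,\qquad\|j[h]-h\|\lesssim(\alpha/\ell)^{1/2}|h|,\qquad\|\mathsf Q-\E Q\|\lesssim\alpha/\ell .
\end{equation}
Here $\alpha/\ell=\min(1,1/\eta)$.
\end{proposition}

\begin{proof}
We begin with $(\tilde j,\tilde Q)$. The bounds \eqref{eq:j} follow from Propositions \ref{pr:mom} and \ref{pr:fl}. Pair \eqref{eq:cor} with $\bar\phi$ and take expectations. This gives
\[
\Re\av{\bar h\,\tilde Qh}=\|\phi\|^2+\Re\E\big\langle\overline{\tilde j}\,Q\tilde j\big\rangle\ge\lambda|h|^2 .
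\]
Pairing \eqref{eq:cor} with $\eps h^*+\phi^*[h^*]$ proves the statement on transposes.

In the variable $y$, the symbol of $K$ is a function of $\zeta=\eta\xi$ and $\tau=\eps^2$. For $\zeta\ne0$, it converges as $\tau\to0$ to the symbol $K_0(\zeta)$ given by \eqref{eq:K} with $t=(1+iv\cdot\zeta)^{-1}$. The medium is ergodic, so a centered field has no spectral mass at $\xi=0$. By dominated convergence, the limit in \eqref{eq:eff} exists and equals
\begin{equation}\label{eq:jeta}
j_\eta[h]=\sum_{l\ge0}\big(K_0(\eta D_y)\E^\perp B\big)^lh .
\end{equation}
The preceding properties pass to the limit, the moment bound by Fatou's lemma.

To prove \eqref{eq:mass}, let primes refer to $\tau=\eps^2/4$, that is, to the parameters $(\alpha/2,\eps/2)$. Set $\phi'=\eps(X_{\eps^2/4}-h)$. Then $\|\phi'\|\lesssim\delta|h|$ and
\[
(L-\tfrac34)(\eps h+\phi')=\tfrac14\eps h+\eps^{-1}\tilde Q'h .
\]
Thus $(L-\frac34)(\phi'-\phi)$ equals $\frac34\phi$ plus a deterministic function of $v$. Pairing with $\overline{\phi'-\phi}$, which is centered, gives $\|\tilde j'-\tilde j\|\lesssim\|\phi\|\lesssim\delta|h|$. Pairing the last display with $\eps h^*+\phi^*$ gives
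\[
\av{h^*(\tilde Q'-\tilde Q)h}=-\tfrac34\E\av{\phi'\phi^*}=O(\delta^2|h||h^*|).
\]
At the parameters $(2^{-l}\alpha,2^{-l}\eps)$, the quantity $\delta$ becomes $O(2^{-l}\sqrt{l+1}\,\delta)$. Summing over $l\ge0$ proves \eqref{eq:mass}.
\end{proof}

\section{Proof of Theorem \ref{th:err}}\label{sec:err}

Each error in the theorem is linear in $S$, and is $k$-stationary when the source is $e^{ik\cdot x}S(v)$. By stationarity and Plancherel's theorem for functions with values in $L^2(\Omega\times V)$, it suffices to prove the bounds for such sources, uniformly in $k$. We normalize $|S|=1$.

Let $u=L^{-1}(e^{ik\cdot x}S)$. Let $\tilde L$ be the operator $L$ with $\tilde Q$ in place of $Q$, and write
\[
\tilde u=\tilde L^{-1}(e^{ik\cdot x}S)=e^{ik\cdot x}(n+\eps h),\qquad n\in\mathbb C,\quad h\in H .
\]
Lemma \ref{le:en} gives $|h|\lesssim b(k)$, and the equation reads
\begin{equation}\label{eq:mm}
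n+ik\cdot\av{vh}=\av S,\qquad\tilde Qh+in\,v\cdot k=\eps S^\perp-\eps^2h-i\eps\Pi^\perp(v\cdot k\,h).
\end{equation}
By \eqref{eq:mass} and Lemma \ref{le:en}, $\|\tilde u-f_\eta\|_+\lesssim\delta^2$. In the estimates involving $\delta$ we may therefore replace $(f_\eta,j_\eta)$ by $(\tilde u,\tilde j)$.

\medskip\noindent
{\bf Step 1: $\eps|k|\le1$.} Here $|k||h|\lesssim1$. Set $u_1=\tilde u+e^{ik\cdot x}\phi[h]$. By \eqref{eq:cor},
\[
L(u_1-u)=\mathcal R:=i\eps^{-1}e^{ik\cdot x}\,v\cdot k\,\phi[h],\qquad\av{\mathcal R}=ie^{ik\cdot x}k\cdot\av{v(\tilde j[h]-h)} .
\]
Estimate \eqref{eq:f2} gives $\|\mathcal R\|_-\lesssim\delta|k||h|\lesssim\delta$. Hence $\|u-u_1\|_+\lesssim\delta$. Since $Ju_1=e^{ik\cdot x}\tilde j[h]$ and $\|\phi[h]\|\lesssim\delta$, this proves \eqref{eq:m2} and the first part of \eqref{eq:m1}.

Now assume (H4). Define $u^*$ and $u_1^*$ in the same way for the transposed problem with source $e^{-ik\cdot x}\Phi(v)$, where $|\Phi|=1$. Since $\E u_1=\tilde u$,
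\[
\av{(\E u-\tilde u)e^{-ik\cdot x}\Phi}=-\E\av{\mathcal Ru^*}=-\E\av{\mathcal Ru_1^*}+O(\delta^2).
\]
As $\mathcal R$ is centered, $\E\av{\mathcal Ru_1^*}=i\eps^{-1}\beta(h,h^*)$, where
\[
\beta(h,h^*)=\E\av{v\cdot k\,\phi[h]\phi^*[h^*]}=O(\delta^2|k||h||h^*|).
\]
The symmetry $(y,v)\mapsto(-y,-v)$ shows that $\beta$ vanishes when both arguments are odd in $v$, and that $\tilde Q$ preserves parity. By \eqref{eq:mm}, the even part of $h$ is then $O(\eps)$, and the same holds for $h^*$. Therefore
\[
|\beta(h,h^*)|\lesssim\eps\delta^2|k|(|h|+|h^*|)\lesssim\eps\delta^2,
\]
which proves \eqref{eq:m3}.

\medskip\noindent
{\bf Step 2: $\eps|k|>1$.} Now $b(k)\lesssim\eps$, so the left side of \eqref{eq:norm} is $O(\eps)$. Let $W=Ju$. By Propositions \ref{pr:fl} and \ref{pr:cell},
\[
\|u-\E u\|+\|W-\E W\|+\|\tilde j[h]-h\|\lesssim\delta .
\]
The mean solves $\tilde L(\E u-\tilde u)=\eps^{-1}(\tilde Q\,\E W-\E[QW])$. By \eqref{eq:f1} and \eqref{eq:j}, the right side is $O(\eps\alpha/\ell)=O(\alpha)$ in the norm $\|\cdot\|_-$. Hence $\|\E u-\tilde u\|_+\lesssim\alpha$, and $\|\E u-\tilde u\|\lesssim b(k)\alpha\lesssim\delta^2$. This gives the same three estimates.

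\medskip\noindent
{\bf Step 3: the diffusion limit.} Now write $f_\eta=e^{ik\cdot x}(n+\eps h)$, so that \eqref{eq:mm} holds with $Q_\eta$. If $\eps|k|>1$, both $f_\eta$ and $n_\eta$ are $O(\eps^2)$. Otherwise $h=-inQ_\eta^{-1}(v\cdot k)+O(\eps)$, and
\[
(1+k\cdot{\bf D}_\eta k)\,n=\av S+O(\eps|k|).
\]
Since $k\cdot{\bf D}_\eta k\gtrsim|k|^2$, we get $\|f_\eta-n_\eta\|\lesssim\eps$.

If (H4) holds and $S^\perp=0$, the odd part of the right side of the second equation in \eqref{eq:mm} is $O(\eps^2(1+|k|))$. Only the odd part of $h$ contributes to $\av{vh}$. The error in the last display is then $O(\eps^2(1+|k|^2))$, which proves the final assertion. \qed

\section{Proof of Theorem \ref{th:clt}}\label{sec:clt}

Let $W=Jf$ and $W^*=J(L^*)^{-1}\Phi$. Since $s>d/2$, we have $\int|\hat S(k)|\,dk\lesssim1$. Proposition \ref{pr:mom} and superposition give $\sup_m\|M_m\|_q\lesssim1$ for all $q$. By Lemma \ref{le:en}, $Jf_\eta$ is bounded in $H^s\subset H^1\cap L^\infty$. Its averages $h_z$ over the balls $N_z$ thus satisfy
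\begin{equation}\label{eq:hz}
\sup_z|h_z|+\alpha^d\sum_z|h_z|^2\lesssim1,\qquad\sum_z\int_{N_z}|Jf_\eta-h_z|^2dx\lesssim\alpha^2 .
\end{equation}
The same holds with stars. By \eqref{eq:j}, $\|\Xi_z(h,h^*)\|_q\lesssim|h||h^*|$, so $\mathcal V\lesssim1$. By Lemma \ref{le:sens}, $\Var Y\lesssim1$. We may therefore assume that $\alpha$ is small.

\medskip\noindent
{\bf Step 1: reduction to cell quantities.} For a family $G=(G_z)$ of random fields in the variable $y$, set
\[
\tn G_p^p=\alpha^d\sum_z\E\|G_z\|^p_{L^2(|y-z|<r_0)} .
\]
Take $G_z(y)=W(\alpha y)$ and $G'_z=j_\eta[h_z]$. By \eqref{eq:m2} and \eqref{eq:hz}, $\tn{G-G'}_2\lesssim\delta$. By \eqref{eq:j} and \eqref{eq:hz}, $\tn{G'}_p\lesssim1$ for $p\ge2$. H\"older's inequality, \eqref{eq:LS} and Lemma \ref{le:mey}(a) give
\[
\tn G_6^6\lesssim\ell^d\,\E\sum_mM_m^4|W|_m^2\lesssim\ell^d\sum_m\big\|\,|W|_m\big\|_{p_0}^2\lesssim1 .
\]
Interpolating between the exponents $2$ and $6$, we get $\tn{G-G'}_4\lesssim\delta^{1/4}\lesssim\alpha^{1/8}$ and $\tn G_4\lesssim1$. The same holds with stars.

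The operator $\PP_z$ annihilates $(f^{(z)},\Phi)$, which does not depend on $\omega_z$. So Proposition \ref{pr:ES} and \eqref{eq:diff} give the orthogonal decomposition
\[
Y=\alpha^{d/2}\sum_z\PP_z\int\big\langle(Q^{(z)}-Q)G_z\;G_z^{*(z)}\big\rangle\,dy .
\]
Replacing $G,G^*$ by $G',G'^*$ produces
\[
Y_1=\alpha^{d/2}\sum_z\Xi_z(h_z,h_z^*).
\]
The ranges of the $\PP_z$ are orthogonal, so H\"older's inequality yields
\[
\|Y-Y_1\|_2\lesssim\tn{G-G'}_4\tn{G^*}_4+\tn{G'}_4\tn{G^*-G'^*}_4\lesssim\alpha^{1/8}.
\]
Since $\Xi_0$ is a bounded bilinear map, \eqref{eq:hz} also gives
\[
\Var Y_1=\alpha^d\sum_z\Gamma_\eta(h_z,h^*_z)=\mathcal V+O(\alpha).
\]

\medskip\noindent
{\bf Step 2: localization, uniformly in $\eta$.} Let $R\ge2r_0$, and let $\E_R$ be the conditional expectation given $(\omega_z)_{|z|\le R^2}$. We claim that, for $|h|=1$,
\begin{equation}\label{eq:loc}
\E\big\|j_\eta[h]-\E_Rj_\eta[h]\big\|^2_{L^2(|y|<r_0)}\lesssim1/R .
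\end{equation}
For $\eta\ge R$, this follows from the second bound in \eqref{eq:j}.

For $\eta<R$, consider $\tilde j[h]$ at the auxiliary parameters $(\alpha,\eps)=(1/R,\eta/R)$. By \eqref{eq:mass}, it lies within $O(R^{-1/2})$ of $j_\eta[h]$. By \eqref{eq:cor} and \eqref{eq:w}, its $L^2$ norm on each unit ball in $x=y/R$ is bounded by a deterministic constant. If two configurations agree for $|z|\le R^2$, their kernels agree for $|x|\le R/2$, and \eqref{eq:cor} has the same source for both. Applying \eqref{eq:w} to the difference shows that the two fields $\tilde j[h]$ differ by $O(R^{d/2}e^{-cR})$ in $L^2(|y|<r_0)$. This proves \eqref{eq:loc}.

Interpolating with the sixth moments, the difference in \eqref{eq:loc} is $O(R^{-1/8})$ in $L^4(\Omega;L^2(|y|<r_0))$. Substituting $\E_Rj_\eta$ and $\E_Rj_\eta^*$ in \eqref{eq:Xi} at $z=0$ gives a function of $(\omega_z)_{|z|\le R^2}$. Hence
\[
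\|\Xi_0-\E_R\Xi_0\|_2\lesssim R^{-1/8}|h||h^*| .
\]
Let $\Xi^R_z$ be the translate of $\E_R\Xi_0$ by $z$. It lies in the range of $\PP_z$, because conditional expectations on sets of coordinates commute. Thus
\[
Y_2=\sum_zT_z,\qquad T_z=\alpha^{d/2}\Xi^R_z(h_z,h_z^*),
\]
satisfies $\|Y_1-Y_2\|_2\lesssim R^{-1/8}$.

\medskip\noindent
{\bf Step 3: normal approximation.} The variables $T_z$ are centered and have a dependency graph of degree $O(R^{2d})$. By \eqref{eq:hz}, $\sum\E|T_z|^3\lesssim\alpha^{d/2}$ and $\sum\E T_z^4\lesssim\alpha^d$. Let $\varsigma^2=\Var Y_2\lesssim1$. Apply Proposition \ref{pr:Stein} to finite partial sums and pass to the limit. Together with the trivial bound $2\varsigma$, this gives
\[
d_W\big(Y_2,\mathcal N(0,\varsigma^2)\big)\lesssim\min\big(\varsigma,\;\varsigma^{-2}R^{4d}\alpha^{d/2}\big)\le(R^{4d}\alpha^{d/2})^{1/3}.
\]
Choose $R=\alpha^{-1/16}$. The last bound is then $\alpha^{d/12}$, while Steps 1 and 2 give
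\[
\|Y-Y_2\|_2+|\varsigma-\mathcal V^{1/2}|\lesssim\alpha^{1/128}.
\]
The theorem follows. \qed

\section{Proof of Proposition \ref{pr:sharp}}\label{sec:sharp}

{\bf Part (i).} Fix $\xi\ne0$. The symbol $K_0(\eta\xi)$ is continuous in $\eta\in(0,\infty)$. It tends strongly to $0$ as $\eta\to\infty$, because $\nu(v\cdot\xi=0)=0$. As $\eta\to0$, we have $t^\perp\sim-i\eta\,v\cdot\xi$ and $a\sim\eta^2\av{(v\cdot\xi)^2}$. The symbol then tends to the orthogonal projector $\Pi_\xi$ of $H$ onto the complement of the function $v\cdot\xi$.

By \eqref{eq:jeta} and dominated convergence, $j_\eta[h]$ extends continuously to $[0,\infty]$ in $L^2(\Omega\times V)$, with $j_\infty[h]=h$. The continuity of $Q_\eta h$ follows. That of ${\bf D}_\eta$ follows from uniform coercivity, and that of $\Gamma_\eta$ from the moment bounds in \eqref{eq:j}.

At $\eta=0$, the field $j=j_0[h]$ satisfies $j-h=\Pi_D\E^\perp(j-Qj)$. Since $\Pi_D$ is a projector, this means that
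\[
\Pi_D(j-h)=j-h,\qquad\Pi_D\E^\perp Qj=0 .
\]
The first relation says that $\nabla\cdot\av{vj}=0$. The second says that $Qj=Q_0h+v\cdot e$, where $e$ is a centered, curl-free stationary field. Choose $h=Q_0^{-1}(v\cdot p)$ with $p\in\R^d$. Then
\[
\av{vj}=\av{v\otimes Q^{-1}v}(p+e)
\]
is divergence free and has mean ${\bf D}_0p$. This is the elliptic cell problem, so ${\bf D}_0$ is the homogenized matrix.

The bound on $Q_\eta-\E Q$ is contained in \eqref{eq:j}. At $\eta=\infty$, we have $\Xi_0=-\int\PP_0q(y)\,dy$. By lattice shifts and orthogonality,
\[
\Gamma_\infty=\int_{[0,1)^d}\int_{\R^d}\sum_z\E\big[\PP_zq(y)\,\PP_zq(y')\big]\,dy'\,dy=\int\Cov(q(0),q(y))\,dy .
\]

\medskip\noindent
{\bf Part (ii).} Here $B=\theta g$, and the constants may depend on the law of $g$. Let $S=\Phi\ne0$ be a real function of $x$ whose Fourier transform is smooth and supported in $1\le|k|\le2$. Let $n=(1-\nabla\cdot\av{v\otimes v}\nabla)^{-1}S$. By \eqref{eq:L0},
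\[
W_0:=JL_0^{-1}S=-v\cdot\nabla n+O(\eps).
\]
By \eqref{eq:LS}, $\|Jf-W_0\|\lesssim\theta$. This proves $\|f^\perp\|\gtrsim\eps$ for small $\theta$ and $\eps$.

By \eqref{eq:jeta}, $\|j_\eta[h]-h\|\lesssim\theta|h|$. Interpolating with \eqref{eq:j} as in Section \ref{sec:clt}, we get
\[
\Gamma_\eta(h,h^*)^{1/2}=\theta\sqrt{c_0}\,|\av{hh^*}|+O(\theta^{5/4}|h||h^*|),
\]
uniformly in $\eta$. Moreover, $Jf_\eta=-v\cdot\nabla n+O(\theta+\eps)$ and $Jf_\eta^*=v\cdot\nabla n+O(\theta+\eps)$ in $H^s$. Hence $\mathcal V\gtrsim\theta^2$ for small $\theta$ and $\eps$.

For the remaining bound, let $\theta$ range over the complex disk $|\theta|\le1/2$, where \eqref{eq:P} holds with $\lambda=1/2$. The map $\theta\mapsto f-\E f\in L^2(\Omega\times\R^d\times V)$ is holomorphic and vanishes at $0$. It is $O(\delta)$ by \eqref{eq:f2} and Plancherel's theorem. Cauchy's estimates give
\[
f-\E f=\theta f_1+O(|\theta|^2\delta),\qquad f_1=\eps^{-1}L_0^{-1}\big((g-\E g)(x/\alpha)\,W_0\big).
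\]
It suffices to prove that $\E\|f_1\|^2\gtrsim\delta^2$.

The spectral density of $g$ is nonnegative, continuous, and positive at $0$. So, for small $c$ and $\alpha$,
\[
\E\|f_1\|^2\gtrsim\alpha^d\int\!\!\int_{|\xi|\le c/\alpha}|F|^2\,d\xi\,dk,\qquad F=\eps^{-1}L_0(\xi)^{-1}h,\quad h=\hat W_0(k).
\]
We bound $F$ from below in two ways.

First, \eqref{eq:L0} gives $\eps th=F-t\av F$, so $|F|\ge\eps|th|/2$. For each $v$, the set where $\eps|v\cdot\xi|\le1$ fills a fraction $\gtrsim\min(1,\alpha/\eps)$ of the ball $|\xi|\le c/\alpha$. Hence $\E\|f_1\|^2\gtrsim\eps\min(\alpha,\eps)$.

Second, $|F|\ge\eps|\av{th}/a|$. For $1\le|\xi|\le c/\ell$, we have $|a|\lesssim|\zeta|^2$ and
\[
\av{th}=-i(1+\eps^2)^{-2}\zeta\cdot\av{vh}+O(|\zeta|^2|h|).
\]
For small $\eps$, $|\av{vh}|\gtrsim|h|$. Thus $|F|\gtrsim|h|/|\xi|$ on a cone of fixed aperture within this shell. For small $\ell$, integration gives
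\[
\E\|f_1\|^2\gtrsim\alpha^d\ell^{2-d}\quad(d\ge3),\qquad\E\|f_1\|^2\gtrsim\alpha^2\log(2/\ell)\quad(d=2).
\]

If $\eps\le\alpha$, the second bound is $\gtrsim\delta^2$. If $\alpha<\eps$, the sum of the two is $\gtrsim\delta^2$, because $\alpha^2\log(\eps/\alpha)\le\alpha\eps$. \qed

\appendix
\section{Previous results}

\begin{proposition}[\cite{BCP,GLY}]\label{pr:BCP}
Let $\mathcal X$ be a Banach space, and let $\mathsf k:\Z^d\to\mathcal L(\mathcal X)$ satisfy \eqref{eq:CZ}. If convolution with $\mathsf k$ is bounded on $\ell^p(\Z^d;\mathcal X)$ for one $p\in(1,\infty)$, then it is bounded for all such $p$. The bounds depend only on $d$, the exponents, the given norm and the constants in \eqref{eq:CZ}.
\end{proposition}

\begin{proposition}[Hoeffding, Efron--Stein; \cite{BBLM} for $q>2$]\label{pr:ES}
Let $X$ be a square integrable function of the $\omega_z$, with values in a Hilbert space. Then $X-\E X=\sum_z\PP_zX$ is an orthogonal sum, and $\E|X-\E X|^2\le\frac12\sum_z\E|X-X^{(z)}|^2$. For scalar $X$ and $2\le q<\infty$,
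\[
\|X-\E X\|_q\le C_q\Big\|\Big(\sum_z|X-X^{(z)}|^2\Big)^{1/2}\Big\|_q .
\]
\end{proposition}

These statements pass from finitely to countably many variables by martingale convergence.

\begin{proposition}[{\cite[Section 3]{Ro}}]\label{pr:Stein}
Let $T_1,\dots,T_N$ be centered real random variables with a dependency graph of degree less than $\Delta$. Let $\varsigma^2=\Var\sum T_i>0$. Then, with an absolute constant $C$,
\[
d_W\Big(\sum T_i,\mathcal N(0,\varsigma^2)\Big)\le\frac{\Delta^2}{\varsigma^2}\sum\E|T_i|^3+\frac{C\Delta^{3/2}}\varsigma\Big(\sum\E T_i^4\Big)^{1/2}.
\]
\end{proposition}

\end{document}
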